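\documentclass[english]{amsart}

\usepackage{babel}
\usepackage{amsmath}
\usepackage{amssymb}

\newcommand{\sO}{{\mathcal O}}
\newcommand{\sP}{{\mathcal P}}
\newcommand{\sL}{{\mathcal L}}
\newcommand{\sT}{{\mathcal T}}
\newcommand{\Seq}{{\mathcal S}}
\newcommand{\PN}{{\mathbb P}}
\newcommand{\bP}{{\bf P}}
\newcommand{\KC}{{\mathbb C}}
\newcommand{\Hom}{{\rm Hom}}
\newcommand{\Ext}{{\rm Ext}}
\newcommand{\Pic}{{\rm Pic}}
\newcommand{\Lie}{{\rm Lie}}
\newcommand{\im}{{\rm im}}
\newcommand{\End}{{\mathcal E}nd}
\newcommand{\GHom}{{\mathcal H}om}

\swapnumbers
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{abs}[theorem]{}
\numberwithin{equation}{theorem}

\begin{document}

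\title{Splitting tangent sequences in complete intersections}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section*{Introduction}

By a classical theorem of Van de Ven (\cite{VdV}), linear subspaces are the only submanifolds $X$ of $M = \PN_n$ for which the {\em tangent sequence}
 \[0 \longrightarrow T_X \longrightarrow T_M|_X \longrightarrow N_{X/M} \longrightarrow 0\]
splits. Jahnke (\cite{Jah}) treated the smooth quadric: here a submanifold of dimension at least $2$ with splitting tangent sequence is a linear subspace or a linear section. She also settled the case of abelian varieties, and asked whether $X$ is rational homogeneous whenever $M$ is. After partial results of Ding (\cite{Ding}), who moreover studied Hermitian symmetric $M$, this was confirmed by Floris and H\"oring (\cite{FH1}). The same authors classified the case of divisors in \cite{FH2}.

In all these results $T_X$ inherits global generation from $T_M$, so that $X$ is homogeneous from the outset. For a cubic hypersurface this is no longer so. In the present paper we extend the theorems of Van de Ven and Jahnke to all complete intersections, with no restriction on the degrees or on the codimensions.

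\vspace{0.2cm}

\noindent {\bf \ref{CI}~Theorem. }{\em Let $M \subset \PN_n$ be a smooth complete intersection of $c$ hypersurfaces of degrees at least $2$, and let $X \subset M$ be a submanifold of dimension at least $2$. The tangent sequence of $X$ in $M$ splits if and only if there are coordinates $x_0, \dots, x_l, y_1, \dots, y_k$, generators $F_1, \dots, F_c$ of the ideal of $M$ and an integer $0 \le r \le c$, such that $X = M \cap \{y = 0\}$ and
 \[F_i \in \KC[x] + (y)^2 \ \mbox{ for } i \le r, \qquad F_j \in (y) \ \mbox{ for } j > r.\]}

\noindent Thus $X$ is a linear section of $M$ and a complete intersection, and the involution $(x,y) \mapsto (x,-y)$ preserves $M$ to first order along $X$. For a single quadric we recover Jahnke's theorem. For general equations of higher degree only the case $r = 0$ remains, and Van de Ven's statement holds unchanged:

\vspace{0.2cm}

\noindent {\bf \ref{general}~Corollary. }{\em In a general complete intersection of hypersurfaces of degrees at least $3$, the proper submanifolds of dimension at least $2$ with splitting tangent sequence are exactly the linear subspaces.}

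\vspace{0.2cm}

Behind this lies a Lefschetz principle. Let $M = D_1 \cap \dots \cap D_c$ be a smooth complete intersection of ample divisors in any projective manifold $Y$. By an {\em extension} of $X \subset M$ we mean a projective manifold $Z$ with an immersion $\nu\colon Z \to Y$, such that some of the $D_i$ cut out $X$ transversally on $Z$. Above, $Z$ is the linear subspace $\{y = 0\}$.

\vspace{0.2cm}

\noindent {\bf \ref{Lef}~Theorem. }{\em Every projective manifold $Y$ carries an ample divisor $D_0$ with the following property. If all $D_i - D_0$ are nef and $\dim(X) \ge 2$, then the tangent sequence of $X$ in $M$ splits if and only if $X$ has an extension $Z$ whose tangent sequence in $Y$ has a splitting that preserves $T_M|_X$.}

\vspace{0.2cm}

For homogeneous $Y$ we find the best possible bound.

\vspace{0.2cm}

\noindent {\bf \ref{hom}~Theorem. }{\em Let $Y$ be homogeneous, and assume $D_i.C \ge 3$ for all $i$ and all rational curves $C \subset Y$. Then every submanifold $X \subset M$ of dimension at least $2$ with splitting tangent sequence has an extension $Z$ with splitting tangent sequence in $Y$. The manifold $Z$ is homogeneous, and rational homogeneous if $Y$ is.}

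\vspace{0.2cm}

\noindent On an abelian variety the hypothesis is empty, and Jahnke's result extends to all complete intersections (Corollary~\ref{abelian}). The number $3$ cannot be replaced by $2$, whatever the dimension of $X$ (Example~\ref{two}). The assumption $\dim(X) \ge 2$ is needed in all three theorems, since every smooth curve in $\PN_n$, $n \ge 3$, has splitting tangent sequence in some hypersurface (Proposition~\ref{curves}). Note that Theorem~\ref{hom} reduces the problem for $M$ to the problem for $Y$; we do not classify the possible $Z$ for an arbitrary $G/P$. The immersion $\nu$ is an embedding near $X$, but we prove that it is injective only for projective spaces and abelian varieties.

\vspace{0.2cm}

The proofs first lift the given splitting to a decomposition of $T_Y|_X$ and then integrate the summand containing $T_X$. The idea of turning a splitting into a linear involution by means of the Euler sequence goes back to Beauville and M\'erindol (\cite{BM}, see also \cite{FH2}), who used it for hyperplane sections. The algebraization in Section~\ref{sec ext} is a variant of an argument of Hartshorne (\cite{Har}, compare \cite{Bost}). For a different sequence, the normal bundle sequence of a curve on a complete intersection surface, a relation between splitting and complete intersections was found in \cite{HH} and \cite{EGPS}.


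\section{Lifting of splittings}

\begin{abs}
{\bf Notations and Conventions.} Manifolds are connected and projective over $\KC$. As in \cite{Jah}, $\Seq_{X/M}$ stands for the tangent sequence of $X$ in $M$. A {\em splitting} is a bundle map $\sigma\colon T_M|_X \to T_X$ which is the identity on $T_X$; we also regard it as an idempotent endomorphism of $T_M|_X$. The same terms are used for an immersion $\nu\colon Z \to Y$, with $\nu^*T_Y$ as middle term. If $X \subset M \subset Y$, then a splitting of $\Seq_{X/Y}$ restricts to one of $\Seq_{X/M}$.

We write $\bP(V)$ for the space of lines in $V$, and omit restrictions to $X$ inside $H^i(X, -)$. Kodaira's theorem, $H^i(X, \sO_X(-B)) = 0$ for $B$ ample and $i < \dim(X)$, is used throughout. For instance, let $f\colon X \to \PN = \bP(V)$ be a morphism, let $H$ be the pullback of the hyperplane class, and assume $\dim(X) \ge 2$. Then the Euler sequence gives
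 \begin{equation} \label{Euler}
   H^0(X, f^*T_{\PN}(-B)) = V \otimes H^0(X, \sO_X(H-B)) \quad \mbox{ for ample } B.
 \end{equation}
In particular $H^0(X, T_{\PN}(-1)) = V$ if $f$ is an embedding. The sections vanishing at $x \in X$ form the line $x \subset V$.
\end{abs}

\begin{abs} \label{conn}
{\bf Connectedness.} We need the following special case of \cite{FL}. On an irreducible projective variety $Z$, the common zero set of sections of $r$ ample line bundles is nonempty if $r \le \dim(Z)$, and connected if $r < \dim(Z)$.
\end{abs}

\begin{abs} \label{setup}
{\bf Complete intersections.} Let $Y$ be a manifold and let $D_i = \{s_i = 0\}$, $i = 1, \dots, c$, be ample divisors, such that the scheme $M = D_1 \cap \dots \cap D_c$ is smooth of codimension $c$. For a submanifold $X \subset M$ we have
 \[0 \longrightarrow T_M|_X \longrightarrow T_Y|_X \stackrel{ds}{\longrightarrow} E = \bigoplus\nolimits_{i=1}^c \sO_X(D_i) \longrightarrow 0.\]
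For $I \subset \{1, \dots, c\}$ put $E_I = \bigoplus_{i \in I} \sO_X(D_i)$.

An {\em extension} of $X$ is an immersion $\nu\colon Z \to Y$ of a manifold $Z$ such that, for some possibly empty $I$, the zero scheme of the $\nu^*s_i$, $i \in I$, has codimension $|I|$ and is mapped isomorphically onto $X$. We identify this scheme with $X$. Then $\nu^{-1}(M) = X$, and $\nu$ is an embedding over a neighborhood of $X$.

A splitting $\sigma$ of $\Seq_{X/M}$ is called {\em liftable} if it is the restriction of an endomorphism of $T_Y|_X$. The obstruction lies in the image of $\Ext^1(E, T_X) \to \Ext^1(E, T_Y|_X)$. Hence $\sigma$ is liftable if
 \begin{equation} \label{obstr}
   H^1(X, T_X(-D_i)) \longrightarrow H^1(X, T_Y(-D_i)) \quad \mbox{ is zero for all } i.
 \end{equation}
\end{abs}

\begin{lemma} \label{lift}
If $\sigma$ is liftable, then there is a decomposition $T_Y|_X = T' \oplus N'$ such that
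\begin{enumerate}
 \item the projection onto $T'$ restricts to $\sigma$ on $T_M|_X$,
 \item $E = E' \oplus E''$, where $E' = ds(T') \simeq T'/T_X$ and $E'' = ds(N')$,
 \item the projection $E' \to E_I$ is an isomorphism for some $I$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $u$ be an endomorphism of $T_Y|_X$ extending $\sigma$. Its characteristic polynomial has constant coefficients. Let $T'$ be the generalized eigenspace for the eigenvalue $1$ and $N'$ the sum of the others. The projection onto $T'$ is a polynomial in $u$. It therefore preserves $T_M|_X$, where it equals $\sigma$, and induces an idempotent $p$ of $E$. This gives (1) and (2).

Let $r$ be the rank of $p$. The trace of $\bigwedge^r p$ is $1$. It is also the sum of the principal $r \times r$ minors of $p$, which are holomorphic functions on $X$, hence constant. If the minor belonging to $I$ is nonzero, then the composition $E_I \stackrel{p}{\to} E' \to E_I$ is an isomorphism. This proves (3).
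\end{proof}

\begin{lemma} \label{linear}
Let $\sigma$ be liftable and $\dim(X) \ge 2$. Let $L = \bP(V_0) \subset Y$ be a projective space which contains $X$ and is spanned by it. Assume that $N_{L/Y}$ is a subbundle of a direct sum of copies of $\sO_L$ and $\sO_L(1)$, and that all $\sO_L(D_i)$ have degree at least $2$. Then $T' = T_L|_X$, and $X$ is the complete intersection of the $D_i|_L$, $i \in I$. In particular, $L$ is an extension of $X$.
\end{lemma}

\begin{proof}
The map $T' \to N_{L/Y}|_X$ factors through $T'/T_X \simeq E_I$, so it is zero for degree reasons. Thus $T'$ is the image of a nonzero idempotent $p$ of $T_L|_X$. By (\ref{Euler}), $p$ acts on $V_0 = H^0(X, T_L(-1))$, and it preserves the line $x \subset V_0$ for every $x \in X$. Hence $X$ lies in the disjoint union of $\bP(\ker p)$ and $\bP(\im\, p)$. Since $X$ is connected and spans $L$, the map $p$ is the identity, that is, $T' = T_L|_X$.

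By Lemma~\ref{lift}~(3), the $s_i|_L$ with $i \in I$ now cut out $X$ transversally in a neighborhood of $X$. Their zero set is connected by \ref{conn}, so it equals $X$.
\end{proof}


\section{Complete intersections in projective space}

Here $Y = \PN = \bP(V)$. Condition (\ref{obstr}) is easily checked if $\dim(X) \ge 3$. For surfaces we need two lemmas, the first of which will be used again in Section~\ref{sec hom}.

\begin{lemma} \label{Koszul}
Let $f\colon X \to \PN$ be a morphism, $\dim(X) \ge 2$, and let $H$ be the pullback of the hyperplane class. Let $B$ be ample and $B - 3H$ nef. Then $H^1(X, f^*T_{\PN}(-B)) = 0$, unless $B \sim 3H$ and $f(X)$ is a plane.
\end{lemma}

\begin{proof}
The Koszul complex on $\PN$ yields an exact sequence of vector bundles
 \[0 \to f^*T_{\PN} \to \textstyle\bigwedge^2 V \otimes \sO_X(2H) \to \bigwedge^3 V \otimes \sO_X(3H) \to \bigwedge^4 V \otimes \sO_X(4H).\]
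As $B - 2H$ is ample, the group in question is the kernel of
 \[\textstyle\bigwedge^3 V \otimes H^0(X, \sO_X(3H-B)) \longrightarrow \bigwedge^4 V \otimes H^0(X, \sO_X(4H-B)).\]
Suppose it is nonzero. A nef divisor whose negative is effective is trivial, so $B \sim 3H$ and $f$ is finite. There is then some $0 \ne w \in \bigwedge^3 V$ with $x \wedge w = 0$ for all $x \in f(X)$. The vectors annihilating $w$ form a space of dimension at most $3$.
\end{proof}

The next lemma is a dual form of a result of Green on multiplication maps (\cite{Green}, \S~4.b). We include a proof, based on an exact sequence from \cite{Laz}.

\begin{lemma} \label{surface}
Let $X \subset \PN$ be a smooth surface with $H^1(X, \sO_X) = 0$, whose general hyperplane section has positive genus. Then $H^1(X, T_X(-2)) \to H^1(X, T_{\PN}(-2))$ is zero.
\end{lemma}

\begin{proof}
The inclusion of $X$ is the embedding by the complete system $|\sO_X(1)|$, followed by a linear map which is regular along $X$. We may therefore assume $V = H^0(X, \sO_X(1))^*$, and we show that in this case $H^1(X, T_{\PN}(-2)) = 0$.

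Let $s$ be a general linear form, $W \subset V$ its kernel, and $C = X \cap \bP(W)$. The Euler sequence embeds $H^1(X, T_{\PN}(-1))$ into $H^2(X, \sO_X(-1))$, because $H^1(X, \sO_X) = 0$. It maps $H^1(X, T_{\PN}(-2))$ to the part of $H^2(X, \sO_X(-2))$ annihilated by all linear forms. Hence multiplication by $s$ is zero on $H^1(X, T_{\PN}(-2))$, and with (\ref{Euler}) we obtain an exact sequence
 \[0 \longrightarrow V \longrightarrow H^0(C, T_{\PN}(-1)) \longrightarrow H^1(X, T_{\PN}(-2)) \longrightarrow 0.\]
Now $T_{\PN}(-1)|_C = \sO_C \oplus F$ with $F = T_{\bP(W)}(-1)|_C$. It remains to show that $h^0(F) \le w$, where $w = \dim(W)$.

By the general position theorem, $w-2$ general points $p_i \in C$ span a subspace of codimension $2$ in $\bP(W)$ which meets $C$ exactly in the reduced divisor $D = \sum p_i$. A vector representing $p_i$ gives a section of $F$ with a simple zero at $p_i$, and these sections define an exact sequence of vector bundles
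 \[0 \longrightarrow \bigoplus\nolimits_{i=1}^{w-2} \sO_C(p_i) \longrightarrow F \longrightarrow \sO_C(1)(-D) \longrightarrow 0.\]
Since $C$ has positive genus, $h^0(\sO_C(p_i)) = 1$. Since $H^1(X, \sO_X) = 0$, the curve $C$ is linearly normal, so $h^0(\sO_C(1)(-D)) = 2$. Thus $h^0(F) \le w$.
\end{proof}

\begin{theorem} \label{CI}
Let $M \subset \PN_n$ be a smooth complete intersection of $c$ hypersurfaces of degrees at least $2$, and let $X \subset M$ be a submanifold of dimension at least $2$. Then $\Seq_{X/M}$ splits if and only if there are coordinates $x_0, \dots, x_l, y_1, \dots, y_k$, homogeneous generators $F_1, \dots, F_c$ of the ideal of $M$ and an integer $0 \le r \le c$, such that $X = M \cap \{y = 0\}$ and
 \begin{equation} \label{normal}
   F_i \in \KC[x] + (y)^2 \ \mbox{ for } i \le r, \qquad F_j \in (y) \ \mbox{ for } j > r.
 \end{equation}
\end{theorem}

\begin{proof}
Assume (\ref{normal}), and put $L = \{y = 0\}$ and $f_i = F_i(x,0)$. Along $X$ we have $dF_i = df_i$ for $i \le r$. These differentials are independent, as $M$ is smooth, and they define $T_X$ inside $T_L|_X$. Hence the differential of the projection $(x,y) \mapsto (x,0)$ maps $T_M|_X$ to $T_X$, and this is a splitting.

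Conversely, let $\sigma$ be a splitting and let $L = \bP(V_0)$ be the span of $X$. Choose generators $F_i$ of degrees $d_i$. If $X = L$, then (\ref{normal}) holds with $r = 0$. So assume $X \ne L$.

\vspace{0.2cm}

1.) {\em Either $\sigma$ is liftable, or $X$ is a quadric surface and the assertion holds.} If $\dim(X) \ge 3$, the Euler sequence gives $H^1(X, T_{\PN}(-d)) = 0$ for all $d \ge 2$, and (\ref{obstr}) holds.

Let $X$ be a surface. From $H^0(X, \Omega^1_{\PN}) = H^1(X, E^*) = 0$ we get $H^0(X, \Omega^1_M) = 0$. As $\Omega^1_X$ is a direct summand of $\Omega^1_M|_X$, it follows that $h^1(\sO_X) = h^0(\Omega^1_X) = 0$. If the sectional genus is positive, (\ref{obstr}) follows from Lemmas~\ref{Koszul} and~\ref{surface}. Otherwise $|\sO_X(1)|$ embeds $X$ as a surface of minimal degree. By del Pezzo's classification (see \cite{EH}), either $(X, \sO_X(1)) = (\PN_2, \sO_{\PN_2}(2))$, or $X$ is a rational scroll. In the first case $H^1(X, T_X(-d)) = 0$ for all $d$ by Bott's formula, and (\ref{obstr}) holds again.

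So let $\pi\colon X \to \PN_1$ be a scroll. Then ${\mathcal E} = \pi_*\sO_X(1)$ is ample of rank $2$ and degree $e = \deg(X) \ge 2$. For $d \ge 2$, Serre duality gives
 \[H^1(X, \pi^*T_{\PN_1} \otimes \sO_X(-d))^* = H^1(\PN_1, S^{d-2}{\mathcal E} \otimes \sO_{\PN_1}(e-4)),\]
which vanishes unless $d = e = 2$. Let $J$ be the set of all $i$ with $d_i = e = 2$, and let $K$ be the kernel of $T_{\PN}|_X \to E_J$. The quotient of $K$ by $T_M|_X$ is $\bigoplus_{i \notin J} \sO_X(d_i)$, so $d\pi \circ \sigma$ extends to a map $K \to \pi^*T_{\PN_1}$. If all $F_i$ with $i \in J$ vanished on $L$, then $K$ would contain $T_L|_X$, and we would get a surjection $T_L|_X \to \pi^*T_{\PN_1}$. This is impossible, since $T_L$ is ample and $\pi^*T_{\PN_1}$ is trivial on the fibers of $\pi$.

Thus $J \ne \emptyset$, $X$ is a quadric in $L = \PN_3$, and some quadratic generator, say $F_1$, restricts to the equation of $X$. As this is nondegenerate, we can choose coordinates with $F_1 = f_1(x) + g(y)$. Subtracting multiples of $F_1$ from the other generators gives (\ref{normal}) with $r = 1$.

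\vspace{0.2cm}

2.) {\em If $\sigma$ is liftable, the assertion holds.} By Lemma~\ref{linear} we have $T' = T_L|_X$, and after renumbering $X$ is the complete intersection in $L$ of the $f_i = F_i|_L$ with $i \in I = \{1, \dots, r\}$. In particular $X$ is projectively normal and its ideal in $L$ is $(f_1, \dots, f_r)$. Subtracting multiples of $F_1, \dots, F_r$, we may assume $F_j|_L = 0$ for $j > r$. Then $X = M \cap L$, and $E' = E_I$ as subbundles of $E$.

By (\ref{Euler}), the decomposition $T_{\PN}|_X = T_L|_X \oplus N'$ comes from a decomposition $V = V_0 \oplus V_1$, where $V_1$ generates $N'(-1)$. Choose coordinates with $V_0 = \{y = 0\}$ and $V_1 = \{x = 0\}$, and write
 \[F_i \equiv F_i(x,0) + \sum\nolimits_a y_a\, g_{ia}(x) \mod (y)^2, \qquad i = 1, \dots, c.\]
Then $E''$ is the image of the matrix $(g_{ia})$. Being a complement of $E_I$, it is also the graph of a homomorphism $\bigoplus_{j > r} \sO_X(d_j) \to E_I$, which is given by forms $h_{ij}(x)$ of degrees $d_i - d_j$. So $g_{ia} = \sum_{j > r} h_{ij} g_{ja}$ on $X$ for $i \le r$.

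Replace $F_i$ by $F_i - \sum_{j>r} h_{ij}F_j$ for $i \le r$. This does not change $f_i$, and now $g_{ia}$ vanishes on $X$. Hence $g_{ia} = \sum_{i' \le r} b_{iai'}(x) f_{i'}$, where only indices with $d_{i'} < d_i$ occur. Finally replace $F_i$ by $F_i - \sum_{a,i'} y_a b_{iai'} F_{i'}$ for $i \le r$. This substitution is unipotent, so it yields generators again, and they satisfy (\ref{normal}).
\end{proof}

\begin{remark}
Every smooth complete intersection $X = \{f_1 = \dots = f_r = 0\}$ does occur: take $F_i = f_i(x) + g_i(y)$ with general forms $g_i$. Then $M$ is smooth along $X$, and smooth elsewhere by Bertini's theorem.
\end{remark}

\begin{corollary} \label{general}
Let $M \subset \PN_n$ be a general complete intersection of hypersurfaces of degrees $d_i \ge 3$, and let $X \subsetneq M$ be a submanifold of dimension at least $2$. Then $\Seq_{X/M}$ splits if and only if $X$ is a linear subspace.
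\end{corollary}

\begin{proof}
Linear subspaces have splitting tangent sequence. Suppose that $(F_1, \dots, F_c)$ defines a smooth $M$ containing a nonlinear $X$ as in the statement, and that $\Seq_{X/M}$ splits. By the preceding proof there are a decomposition $V = V_0 \oplus V_1$, with summands of dimensions $l+1$ and $k$, and a set $I \ne \emptyset$, such that
\begin{enumerate}
 \item $X = M \cap L$ is the complete intersection of the $F_i|_L$, $i \in I$, in $L = \bP(V_0)$,
 \item the images $E'$ of $T_L|_X$ and $E''$ of $V_1 \otimes \sO_X(1)$ are complementary in $E$.
\end{enumerate}
Let $J$ be the complement of $I$. We have $l \ge 3$, and $|J| < k$ because $X \ne M$. The decompositions of $V$ form a family of dimension $2k(l+1)$. It is therefore enough to show that, for fixed $V_0, V_1$ and $I$, the tuples satisfying (1) and (2) have larger codimension.

Fix also the restrictions $F_i|_L$; this fixes $X$ and $E'$. Put $\phi(t) = h^0(\sO_X(t))$. The derivatives of the $F_i$ in the direction of $V_1$ define
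 \[g = (g', g_J) \in \Hom(V_1 \otimes \sO_X(1), E' \oplus E_J),\]
and by projective normality the affine linear map $(F_i) \mapsto g$ is surjective. Condition (2) forces $g' = h \circ g_J$ for some $h \in \Hom(E_J, E')$. The codimension is thus at least
 \[\sum_{i \in I} \Big( k\,\phi(d_i-1) - \sum_{j \in J} \phi(d_i - d_j) \Big) \ge k \sum_{i \in I} \big(\phi(d_i-1) - \phi(d_i-3)\big).\]
Now $\phi(t) - \phi(t-2)$ is the Hilbert function of a general quadric section of $X$, so it is nondecreasing. No quadric of $L$ contains $X$, so its value at $t = 2$ is $\binom{l+2}{2} - 1$. For $l \ge 3$ this exceeds $2(l+1)$.
\end{proof}


\section{Extension of splittings} \label{sec ext}

We return to the situation of \ref{setup}. In general there is no candidate for $Z$ like the linear span, and we have to construct it from the subbundle $T'$.

\begin{proposition} \label{extend}
Let $m = \dim(X) \ge 2$ and let $\sigma$ be a splitting of $\Seq_{X/M}$. Assume
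 \begin{equation} \label{van}
   H^1(X, T_Y(-B)) = H^1(X, \End(T_Y)(-B)) = 0
 \end{equation}
for all $B = \sum a_iD_i$ with integers $a_i \ge 0$, not all zero. Then there are an extension $\nu\colon Z \to Y$ of $X$ and a splitting $\tau$ of $\Seq_{Z/Y}$ which restricts to $\sigma$ on $T_M|_X$.
\end{proposition}

\begin{proof}
By (\ref{obstr}), $\sigma$ is liftable. Take $T', N', E'$ and $I$ from Lemma~\ref{lift} and put $r = |I|$. If $r = 0$, then $T' = T_X$ and we take $Z = X$. So let $r \ge 1$. For $k \ge 1$, the bundle $S^kE'^*$ is a sum of $\binom{k+r-1}{r-1}$ line bundles $\sO_X(-B)$ with $B$ as in (\ref{van}). Since $T'$ and $N'$ are direct summands of $T_Y|_X$, we get
 \begin{equation} \label{van2}
   H^1(X, N' \otimes S^kE'^*) = H^1(X, \GHom(N', T') \otimes S^kE'^*) = 0 \quad \mbox{ for } k \ge 1.
 \end{equation}

1.) {\em Formal extension.} Call a closed analytic subspace $X_k \subset Y$ a {\em $k$-jet} if it is locally the $k$-th infinitesimal neighborhood of $X$ in a germ of a submanifold whose tangent bundle along $X$ is $T'$. There is a unique $1$-jet. Given a $k$-jet, $k \ge 1$, choose local coordinates $(x,t,y)$ on $Y$ such that $X = \{t = y = 0\}$ and $X_k$ is the $k$-th neighborhood of $X$ in $\{y = 0\}$. The local $(k+1)$-jets containing $X_k$ are then given by the equations $y = \varphi(x,t)$, where $\varphi$ is homogeneous of degree $k+1$ in $t$. They form a torsor under $N' \otimes S^{k+1}E'^*$, which has a global section by (\ref{van2}).

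We obtain a chain $X = X_0 \subset X_1 \subset X_2 \subset \cdots$ of jets. They are closed subschemes of $Y$ by Chow's theorem, and the ideal of $X_{k-1}$ in $X_k$ is $S^kE'^*$.

\vspace{0.2cm}

2.) {\em Algebraization.} Fix a projective embedding of $Y$, and let $\bar{Z} \subset Y$ be defined by all forms that vanish on every $X_k$. Any other form has a nonzero leading term in the integral domain $\bigoplus_{k,n} H^0(X, S^kE'^*(n))$. Hence $\bar{Z}$ is integral, and its Hilbert function at $n$ is at most $\sum_k h^0(X, S^kE'^*(n))$.

Let $\sO_X(-B)$ be a summand of $S^kE'^*$. The degree of $B$ on $X$ is at least $k$, so $\sO_X(-B)(n)$ has no sections if $k > n \deg(X)$. Moreover $\sO_X(K_X + B)(m+1)$ is $0$-regular by Kodaira's theorem, hence has a nonzero section, and so
 \[h^0(X, \sO_X(-B)(n)) \le h^0(X, \sO_X(K_X)(n+m+1)) = O(n^m),\]
uniformly in $B$. The Hilbert function of $\bar{Z}$ is therefore $O(n^{m+r})$, which means $\dim(\bar{Z}) \le m+r$.

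Let $\nu\colon Z \to \bar{Z}$ be the normalization. Let $U \subset Y$ be the complement of a hyperplane section not containing $X$. The ring $\varprojlim \sO(X_k \cap U)$ contains $\sO(\bar{Z} \cap U)$. It is a normal domain, because it is complete and its associated graded ring $\bigoplus_k H^0(X \cap U, S^kE'^*)$ is a regular noetherian domain. It thus contains $\sO(\nu^{-1}(U))$ as well. Consequently the inclusions $X_k \subset \bar{Z}$ lift to compatible embeddings $X_k \subset Z$.

For $z \in X$, the completion $\hat{\sO}_{Z,z}$ is a domain, as $Z$ is normal, and has dimension at most $m+r$. It surjects onto $\varprojlim \hat{\sO}_{X_k,z}$, a power series ring in $m+r$ variables. So the two rings are isomorphic. Hence $Z$ is smooth of dimension $m+r$ along $X$, the $X_k$ are the infinitesimal neighborhoods of $X$ in $Z$, and $d\nu$ identifies $T_Z|_X$ with $T'$.

By Lemma~\ref{lift}~(3), $X$ is a connected component of the zero scheme of the $\nu^*s_i$, $i \in I$. Since $\nu$ is finite, \ref{conn} shows that $X$ is the whole zero scheme, and that $X$ meets every divisor of $Z$.

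\vspace{0.2cm}

3.) {\em The splitting.} Near $X$, the bundle $T_Z$ is a subbundle of $\nu^*T_Y$, and over $X_0$ we have the retraction with kernel $N'$. The obstruction to extending a retraction from $X_{k-1}$ to $X_k$ lies in $H^1(X, \GHom(N',T') \otimes S^kE'^*) = 0$. This gives compatible sections $\tau_k \in H^0(X_k, F)$ of the vector bundle $F = \End(\nu^*T_Y)$.

To see that they come from a global section, we verify Grothendieck's Lefschetz condition. Let $\mu\colon \tilde{Z} \to Z$ be a resolution which is an isomorphism over the smooth locus $Z_{\rm reg}$. Let $X^{[k]}$ be the zero scheme of the $\nu^*s_i^k$, $i \in I$. These schemes are cofinal with the $X_k$. On $\tilde{Z}$, the Koszul complex resolves $F|_{X^{[k]}}$ by $\mu^*F$ and $r$ further terms, which are sums of bundles $\mu^*(F(-kB))$, with $B$ in a finite set of ample divisors on $Z$. By Serre duality and the Grauert--Riemenschneider theorem $R^i\mu_*\omega_{\tilde{Z}} = 0$, $i > 0$, we have
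 \[H^j(\tilde{Z}, \mu^*(F(-kB)))^* = H^{m+r-j}(Z, \mu_*\omega_{\tilde{Z}} \otimes F^*(kB)).\]
This vanishes for $j \le r$ and $k \gg 0$. Hence the restriction $H^0(Z, F) = H^0(\tilde{Z}, \mu^*F) \to H^0(X^{[k]}, F)$ is bijective for all large $k$, and there is an endomorphism $\tau$ of $\nu^*T_Y$ inducing all $\tau_k$. The identities $\tau^2 = \tau$ and $\tau \circ d\nu = d\nu$ hold to infinite order along $X$, hence on $Z$ and on $Z_{\rm reg}$, respectively.

\vspace{0.2cm}

4.) {\em Smoothness.} The image $\sT$ of $\tau$ is a direct summand of $\nu^*T_Y$ of rank $m+r$. On $Z_{\rm reg}$, the map $d\nu\colon T_Z \to \sT$ is an isomorphism near $X$. Its degeneracy locus is empty, for otherwise its closure would be a divisor disjoint from $X$. So local sections of $\sT$ are vector fields on $Z_{\rm reg}$, and by normality they are derivations of $\sO_Z$.

Let $z \in Z$ be arbitrary. Choose local functions $t_1, \dots, t_{m+r}$ on $Y$, vanishing at $\nu(z)$, whose differentials form a frame of $\sT^*$ near $z$. The dual frame consists of derivations $\partial_i$ with $\partial_i t_j = \delta_{ij}$. By Zariski's lemma (\cite{Lip}, Theorem~2), a complete local $\KC$-algebra with such derivations is a power series ring in the $t_j$ over a subring. As $\hat{\sO}_{Z,z}$ is a domain of dimension $m+r$, this subring is $\KC$. Thus $Z$ is smooth at $z$, with local coordinates pulled back from $Y$. Therefore $\nu$ is an immersion and $\tau$ is a splitting of $\Seq_{Z/Y}$. It restricts to $\sigma$ by Lemma~\ref{lift}~(1).
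\end{proof}

\begin{theorem} \label{Lef}
Every projective manifold $Y$ carries an ample divisor $D_0$ with the following property. Let $M = D_1 \cap \dots \cap D_c$ be a smooth complete intersection with all $D_i - D_0$ nef, and let $X \subset M$ be a submanifold of dimension at least $2$. Then $\Seq_{X/M}$ splits if and only if there are an extension $Z$ of $X$ and a splitting of $\Seq_{Z/Y}$ which preserves $T_M|_X$.
\end{theorem}

\begin{proof}
A splitting as in the statement maps $T_M|_X$ to $T_M|_X \cap T_Z|_X = T_X$, so the condition is sufficient.

For the converse put $F = T_Y \oplus \End(T_Y)$. Fix an ample divisor $H$ and a presentation
 \[\sO_Y(-bH)^{\oplus N_1} \longrightarrow \sO_Y(-aH)^{\oplus N_0} \longrightarrow F^* \longrightarrow 0\]
with $0 \le a \le b$. Dually, $F$ is a subbundle of $\sO_Y(aH)^{\oplus N_0}$, and the quotient is a subbundle of $\sO_Y(bH)^{\oplus N_1}$. If $B - bH$ is ample, Kodaira's theorem therefore gives $H^1(X, F(-B)) = 0$ for every submanifold $X \subset Y$ of dimension at least $2$. So Proposition~\ref{extend} applies with $D_0 = (b+1)H$.
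\end{proof}


\section{Homogeneous manifolds} \label{sec hom}

Let $Y$ be homogeneous. By \cite{BoRe}, $Y = A \times R$ with $A$ abelian and $R = G/P$ rational homogeneous. We take $G$ semisimple and simply connected. A factor $Q_5$ of $R$ is always written as a quotient of ${\rm Spin}_7$ rather than of $G_2$.

\begin{abs} \label{degree}
{\bf Degrees and linear subspaces.} Let $H$ be the sum of the fundamental divisors of $R$, and also its pullback to $Y$. It embeds $R$ into $\PN = \bP(V)$, where $V$ is an irreducible $G$-module. The ideal of $R$ is generated by quadrics (\cite{Ram}, Theorem~3.11), so $N_{R/\PN}$ is a subbundle of a sum of copies of $\sO_R(2H)$. By a {\em linear subspace} of $Y$ we mean a submanifold $\{a\} \times L$, where $L \subset R$ is linear in $\PN$.

We say that an ample divisor $B$ on $Y$ has {\em degree at least $d$} if $B.C \ge d$ for all rational curves $C \subset Y$. We have $\Pic(Y) = \Pic(A) \times \Pic(R)$, and the basis dual to the fundamental divisors consists of rational curves. So the condition says that $B - dH$ is nef, and then $B - jH$ is ample for $j < d$. If $B$ has degree at least $3$ and $X \subset Y$ is a submanifold, then
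 \begin{equation} \label{border}
   H^0(X, \sO_X(3H - B)) \ne 0 \ \Longrightarrow \ B|_X \sim 3H|_X \mbox{ and } X \subset \{a\} \times R \mbox{ for some } a.
 \end{equation}
Indeed, the nef divisor $B - 3H$ has to be trivial on $X$, and it is the sum of a nef divisor and the pullback of an ample divisor on $A$.
\end{abs}

Let $\sP$ be the kernel of the evaluation map $\Lie(G) \otimes \sO_R \to T_R$. Its fibers are parabolic subalgebras. Their nilradicals form a subbundle, which the Killing form identifies with $\Omega^1_R$. The quotient $\sL = \sP/\Omega^1_R$ is the bundle of Levi algebras. The following lemma is what allows us to reach degree $3$.

\begin{lemma} \label{Levi}
The bundle $\sL(2H)$ is globally generated. If $X \subset R$ is a submanifold with $\Hom(\sL(2H)|_X, \sO_X) \ne 0$, then any two points of $X$ are joined by a line in $R$.
\end{lemma}

\begin{proof}
The bundle $\sL$ is self-dual. It is a direct sum of irreducible homogeneous bundles, whose highest weights $\theta$ are zero or highest roots of the simple factors of the Levi algebra. Let $\omega$ be the weight of $H$. For a simple root $\alpha$ of the Levi algebra we have $\langle \theta, \alpha^\vee \rangle \ge 0$ and $\langle \omega, \alpha^\vee \rangle = 0$. For the other simple roots $\langle \omega, \alpha^\vee \rangle = 1$ and $\langle \theta, \alpha^\vee \rangle \ge -2$; the value $-3$ would occur only for $Q_5$ as a quotient of $G_2$. So $\theta + 2\omega$ is dominant, and the first claim follows from the Borel--Weil theorem.

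Consequently $\sL^*(-2H)$ is an equivariant subbundle of a trivial bundle, and a section over $X$ is a constant vector. Under the assumption, the fibers at two points $x \ne x'$ of $X$ therefore have nonzero intersection. Choose a maximal torus of $G$ fixing $x$ and $x'$, and let $\lambda, \lambda'$ be its weights on the lines $x, x' \subset V$. These are extremal weights, so they have multiplicity one and the same length, and $\delta = \lambda - \lambda'$ is a nonzero element of the root lattice. The two fibers have a common weight $\alpha + 2\lambda = \alpha' + 2\lambda'$, where $\alpha$ and $\alpha'$ are roots or zero. Thus
 \[2\delta = \alpha' - \alpha.\]

Half of a root never lies in the root lattice. Hence $\alpha$ and $\alpha'$ are roots of the same simple factor of $G$. If $\alpha' = -\alpha$, then $\delta$ is a root. Otherwise $\delta$ is strictly shorter than the long roots of this factor. In an irreducible root lattice, a nonzero vector shorter than the long roots is a short root, as one sees from the usual coordinates. So $\delta$ is a root in every case.

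From $|\lambda - \delta| = |\lambda|$ we get $\langle \lambda, \delta^\vee \rangle = 1$. Under the subgroup ${\rm SL}_2$ belonging to $\delta$, the line $x$ thus generates the standard module, with weights $\lambda$ and $\lambda'$. The orbit of $x$ is the required line.
\end{proof}

\begin{proposition} \label{vanhom}
Let $B$ be an ample divisor of degree at least $3$ on $Y$, and let $X \subset Y$ be a submanifold of dimension at least $2$.
\begin{enumerate}
 \item If $H^1(X, T_Y(-B)) \ne 0$, then $B|_X \sim 3H|_X$ and $X$ is a linear subspace.
 \item If $H^1(X, \End(T_Y)(-B)) \ne 0$, then $B|_X \sim 3H|_X$ and $X$ is contained in a linear subspace.
\end{enumerate}
\end{proposition}

\begin{proof}
All bundles are pulled back to $X$. We have $T_Y = T_A \oplus T_R$ with $T_A$ trivial.

(1) Kodaira's theorem takes care of $T_A$. Since $B - 2H$ is ample, $N_{R/\PN}(-B)$ has no sections on $X$, so $H^1(X, T_R(-B))$ injects into $H^1(X, T_{\PN}(-B))$. Now apply Lemma~\ref{Koszul} and (\ref{border}).

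(2) By (1) we may assume $H^1(X, T_Y(-B)) = 0$. Then the hypothesis says $H^1(X, \Omega^1_R \otimes T_Y(-B)) \ne 0$, and the sequence
 \[0 \longrightarrow \Omega^1_R \longrightarrow \Lie(G)^* \otimes \sO_R \longrightarrow \sP^* \longrightarrow 0\]
shows that there is a nonzero map $\sP \to T_Y(-B)$ on $X$. Its restriction to $\Omega^1_R \subset \sP$ is a section of $T_R \otimes T_Y(-B) \subset T_{\PN} \otimes T_Y(-B)$. The Euler sequence gives an exact sequence
 \[V \otimes H^0(X, T_Y(H-B)) \longrightarrow H^0(X, T_{\PN} \otimes T_Y(-B)) \longrightarrow H^1(X, T_Y(-B)) = 0.\]
The group on the left vanishes by (\ref{Euler}), since $T_Y \subset T_A \oplus T_{\PN}$ and both $B - H$ and $B - 2H$ are ample. So our map factors through $\sL$, and we obtain
 \[0 \ne \psi\colon \sL(2H) \longrightarrow T_Y(2H - B) \quad \mbox{ on } X.\]

As $\sL(2H)$ is globally generated, the component of $\psi$ in $T_A(2H-B)$ is zero, and $T_{\PN}(2H-B)$ has a nonzero section on $X$. By (\ref{Euler}) and (\ref{border}) we have $B|_X \sim 3H|_X$, and we may regard $X$ as a submanifold of $R$. The image of $\psi$ is now generated by a nonzero subspace
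 \[W \subset H^0(X, T_R(-H)) \subset H^0(X, T_{\PN}(-H)) = V.\]

Let $b$ be the bilinear form of a quadric containing $R$. We claim that $b(x,x') = 0$ for all $x, x' \in X$. The space $W$ lies in the affine tangent space of $R$ at every $x \in X$, so $b(x, W) = 0$. This proves the claim if $X \subset \bP(W)$. If $X \not\subset \bP(W)$, then $W \otimes \sO_X \to T_{\PN}(-H)|_X$ is injective. The image of $\psi$ is then a trivial bundle, and the claim follows from Lemma~\ref{Levi}.

So every quadric containing $R$ contains the span of $X$. Hence this span lies in $R$.
\end{proof}

\begin{theorem} \label{hom}
Let $Y$ be homogeneous, and let $M = D_1 \cap \dots \cap D_c$ be a smooth complete intersection of ample divisors of degree at least $3$. Let $X \subset M$ be a submanifold of dimension at least $2$, such that $\Seq_{X/M}$ splits. Then $X$ has an extension $Z$ such that $\Seq_{Z/Y}$ splits. The manifold $Z$ is homogeneous, and rational homogeneous if $Y$ is.

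If $X$ is not contained in a linear subspace of $Y$, or if all $D_i$ have degree at least $4$, then every splitting of $\Seq_{X/M}$ is induced by a splitting of such an $\Seq_{Z/Y}$.
\end{theorem}

\begin{proof}
Under either of the additional assumptions, Proposition~\ref{vanhom} gives (\ref{van}), and Proposition~\ref{extend} applies. Otherwise $X$ spans a linear subspace $L$ of $Y$. The tangent sequence of $L$ splits in $A \times \PN$, hence in $Y$. If $X = L$, we take $Z = X$. If $X \ne L$, then every splitting is liftable by Proposition~\ref{vanhom}~(1). Moreover $N_{L/Y} \subset N_{L/A \times \PN}$, so $Z = L$ is an extension by Lemma~\ref{linear}.

In all cases $T_Z$ is a quotient of $\nu^*T_Y$. It is thus globally generated, and $Z$ is homogeneous. Finally let $Y$ be rational homogeneous. Choose an embedding $j\colon Z \to \PN_N$. Then $(\nu, j)$ embeds $Z$ into $Y \times \PN_N$, and the projection to $\nu^*T_Y$ followed by a splitting of $\Seq_{Z/Y}$ splits its tangent sequence. By the main theorem of \cite{FH1}, a submanifold with splitting tangent sequence of a rational homogeneous manifold is rational homogeneous.
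\end{proof}

\begin{corollary} \label{abelian}
Let $M$ be a smooth complete intersection of ample divisors $D_i$ in an abelian variety $A$, and let $X \subset M$ be a submanifold of dimension at least $2$. Then $\Seq_{X/M}$ splits if and only if $X$ is the transversal intersection of some of the $D_i$ with a translate of an abelian subvariety $A'$, and some linear projection $\Lie(A) \to \Lie(A')$ maps $T_{M,x}$ onto $T_{X,x}$ for all $x \in X$.
\end{corollary}

\begin{proof}
Such a projection is a splitting. Conversely, $A$ contains no rational curves, so the last part of Theorem~\ref{hom} applies. The splitting of $\Seq_{Z/A}$ is an idempotent of a trivial bundle, hence constant. Thus $T_Z$ is trivial, $Z$ is an abelian variety, and $\nu$ is a homomorphism up to translation. It is injective, since its fibers over the points of $X$ are single points.
\end{proof}


\section{Quadric sections and curves}

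We finally show that the hypotheses on the degree and on the dimension are necessary. In contrast to the case of $\PN_n$, divisors of degree $2$ cannot be admitted in Theorem~\ref{hom}, even if $Y$ is a quadric.

\begin{example} \label{two}
Let $m \ge 2$ and $l = m+2$. On $\PN_{2l+1}$ take coordinates $x_0, \dots, x_l$, $y_0, \dots, y_l$, and put
 \[F_1 = \sum_{i=0}^l i\,x_i^2 + g_1(y), \quad F_2 = \sum_{i=0}^l x_i^2 + g_2(y), \quad F_3 = \sum_{i=0}^l x_iy_i + g_3(y),\]
with general quadratic forms $g_j$. Let $M = \{F_1 = F_2 = F_3 = 0\}$ and $L = \{y = 0\}$. Then $X = M \cap L$ is a smooth intersection of two quadrics in $L$, of dimension $m$. The complete intersection $M$ is smooth along $X$ by inspection, and elsewhere by Bertini's theorem. By Theorem~\ref{CI}, $\Seq_{X/M}$ splits. The quadric $Y = \{F_1 + F_3 = 0\}$ is smooth, since it is so for $g_1 = g_3 = 0$. In $Y$, the manifold $M$ is the complete intersection of two divisors of degree $2$.

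The sequence $\Seq_{X/Y}$ does not split, because $X$ is neither linear nor a quadric. Suppose that $\nu\colon Z \to Y$ is an extension with $\dim(Z) > m$. The sections $\nu^*y_i$ vanish on $X$. They vanish identically, since $H^0(X, S^kN_{X/Z}^*(1)) = 0$ for $k \ge 1$. So $\nu$ is a finite birational map onto $Y \cap L = \{\sum i\,x_i^2 = 0\} \subset L$, which has dimension $m+1$. This cone is normal and singular, a contradiction.
\end{example}

For curves there is no analogue of Theorem~\ref{CI}, but there is a bound on the genus. On a quadric it says that the curve is rational, as was shown in \cite{Jah}.

\begin{proposition} \label{curves}
Let $C \subset \PN_n$ be a smooth curve of genus $g$ and degree $e$.
\begin{enumerate}
 \item If $n \ge 3$ and $d \gg 0$, then a general hypersurface $M$ of degree $d$ containing $C$ is smooth, and $\Seq_{C/M}$ splits.
 \item If $M \supset C$ is a smooth complete intersection of multidegree $(d_1, \dots, d_c)$ and $\Seq_{C/M}$ splits, then $2g - 2 < \big(\sum_i (d_i - 1) - 1\big)e$.
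\end{enumerate}
\end{proposition}

\begin{proof}
(1) For large $d$ the forms of degree $d$ generate the ideal sheaf of $C$. Since $N_{C/\PN_n}$ has rank at least $2$, the general $M = \{F = 0\}$ is smooth along $C$, and it is smooth elsewhere by Bertini's theorem. The space $\Ext^1(N_{C/M}, T_C)$ is dual to $H^0(C, N_{C/M}(2K_C))$, which is the kernel of
 \[dF\colon H^0(C, N_{C/\PN_n}(2K_C)) \longrightarrow H^0(C, \sO_C(2K_C)(d)).\]
Choose finitely many conormal vectors at distinct points of $C$, such that no nonzero section of $N_{C/\PN_n}(2K_C)$ is annihilated by all of them. For $d \gg 0$ there is a form $F$ vanishing on $C$ whose differential takes these values. For this $F$, and hence for the general one, the map is injective.

(2) Let $\hat{T} \subset V \otimes \sO_C$ be the bundle of affine tangent spaces of $M$ along $C$. It has degree $-\sum_i(d_i-1)e$, and $\hat{T}/\sO_C(-1) = T_M(-1)|_C$. A splitting gives a surjection $\hat{T} \to T_C(-1)$, whose kernel $K$ has degree
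 \[\deg(K) = 2g - 2 - \big(\textstyle\sum_i (d_i - 1) - 1\big)e.\]
As a subbundle of a trivial bundle, $K$ has degree at most zero, with equality only if $K = W \otimes \sO_C$ for a subspace $W \subset V$. In that case $C \subset \bP(W)$, since $K$ contains $\sO_C(-1)$. The affine tangent spaces of $C$ then lie in $K$, although they surject onto $T_C(-1)$. So $\deg(K) < 0$.
\end{proof}


\begin{thebibliography}{EGPS}

\bibitem[BM]{BM} A. Beauville, J.-Y. M\'erindol: {\em Sections hyperplanes des surfaces K3}. Duke Math. J. 55 (1987), 873--878.

\bibitem[BR]{BoRe} A. Borel, R. Remmert: {\em \"Uber kompakte homogene K\"ahlersche Mannigfaltigkeiten}. Math. Ann. 145 (1962), 429--439.

\bibitem[Bo]{Bost} J.-B. Bost: {\em Algebraic leaves of algebraic foliations over number fields}. Publ. Math. IH\'ES 93 (2001), 161--221.

\bibitem[D]{Ding} C. Ding: {\em Splitting submanifolds in rational homogeneous spaces of Picard number one}. arXiv:2012.14741.

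\bibitem[EH]{EH} D. Eisenbud, J. Harris: {\em On varieties of minimal degree (a centennial account)}. Proc. Sympos. Pure Math. 46, Part 1 (1987), 3--13.

\bibitem[EGPS]{EGPS} G. Ellingsrud, L. Gruson, C. Peskine, S.~A. Str{\o}mme: {\em On the normal bundle of curves on smooth projective surfaces}. Invent. Math. 80 (1985), 181--184.

\bibitem[FH1]{FH1} E. Floris, A. H\"oring: {\em Normal split submanifolds of rational homogeneous spaces}. arXiv:2210.13071.

\bibitem[FH2]{FH2} E. Floris, A. H\"oring: {\em Normal split divisors in rational homogeneous spaces}. arXiv:2412.15953.

\bibitem[FL]{FL} W. Fulton, R. Lazarsfeld: {\em On the connectedness of degeneracy loci and special divisors}. Acta Math. 146 (1981), 271--283.

\bibitem[G]{Green} M. Green: {\em Koszul cohomology and the geometry of projective varieties}. J. Differential Geom. 19 (1984), 125--171.

\bibitem[HH]{HH} J. Harris, K. Hulek: {\em On the normal bundle of curves on complete intersection surfaces}. Math. Ann. 264 (1983), 129--135.

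\bibitem[H]{Har} R. Hartshorne: {\em Cohomological dimension of algebraic varieties}. Ann. of Math. 88 (1968), 403--450.

\bibitem[J]{Jah} P. Jahnke: {\em Submanifolds with splitting tangent sequence}. Math. Z. 251 (2005), 491--507; arXiv:math/0304223.

\bibitem[La]{Laz} R. Lazarsfeld: {\em A sampling of vector bundle techniques in the study of linear series}. Lectures on Riemann surfaces (Trieste, 1987), World Scientific 1989, 500--559.

\bibitem[Li]{Lip} J. Lipman: {\em Free derivation modules on algebraic varieties}. Amer. J. Math. 87 (1965), 874--898.

\bibitem[R]{Ram} A. Ramanathan: {\em Equations defining Schubert varieties and Frobenius splitting of diagonals}. Publ. Math. IH\'ES 65 (1987), 61--90.

\bibitem[V]{VdV} A. Van de Ven: {\em A property of algebraic varieties in complex projective spaces}. Colloque G\'eom. Diff. Globale (Bruxelles, 1958), Louvain 1959, 151--152.

\end{thebibliography}

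\end{document}
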